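\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{natbib}

\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{On the Non-Emptiness of the Fair and Stable Cores\\ of Dynamic Cooperative Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lehrer and Scarsini characterized the dynamic cooperative games whose approximate
fair core, or approximate stable core, is non-empty when the players are patient.
We give short, self-contained proofs of both characterizations.

For the fair core we read a convex combination as a step function on the unit
interval and a present value as a Riemann sum of that function. For the stable
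core we show that a coalition with a profitable exit has a threshold below which
its continuation value cannot return. This also gives a stronger result: the
stable core is non-empty, exactly and for every discount factor, if and only if
some allocation lies in the core of the game that it induces. The stable core
theorem is proved in the form used in the original proof. An example shows that
its printed wording needs this correction.

\bigskip
\noindent AMS Subject Classification: Primary 91A12, Secondary 91A25.

\medskip
\noindent \emph{Journal of Economic Literature} classification number: C71.

\medskip
\noindent Keywords: fair core, stable core, convexification, Riemann sum.
\end{abstract}

\section{Introduction}\label{sec intro}

Patient players in a repeated noncooperative game can use time to average
outcomes, and the folk theorem describes what they achieve in terms of the stage
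game. \citet{LS} obtained results of this kind for cooperative games in which
today's allocation determines tomorrow's characteristic function.\footnote{All
numbers and statements attributed to Lehrer and Scarsini refer to the arXiv
version of their paper.}

Their main theorem, Theorem~5.2, concerns the \emph{fair core}, where the present
value of a coalition's shares must cover the present value of its worths. It says
that approximate fairness is attainable at high discount factors precisely when
some mixture of allocations lies in the core of the same mixture of induced games.

We prove this theorem in full as Theorem~\ref{th fair}. The original construction
distributes the periods among the allocations of the mixture so as to match the
weights exactly, which requires a lemma from repeated games. It must then account
for the one-period lag between an allocation and the game it induces. We use each
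allocation during a single block of consecutive periods. No partition lemma is
needed, and the lag matters only where two blocks meet. The converse comes from one
inequality on one compact set, in place of a chain of approximations.

Their second characterization, Theorem~5.6, concerns the \emph{stable core}, where
a coalition may leave at any date. Its proof uses two lemmas, a study of the fixed
points of the dynamic, and an estimate with error $5\varepsilon$. The proof of
Theorem~\ref{th stable} below uses none of these and gives an exact criterion. The
printed statement of Theorem~5.6 differs from the one used in its proof, and one
direction of the printed statement is false. We prove the version used in the
proof, and Example~\ref{ex} shows why the difference matters.

\subsection{Existing literature}

The model, the solution concepts and the two characterizations are due to
\citet{LS}, and we know of no other proofs. Two steps below are theirs: averaging a
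fair sequence to obtain a static condition, and examining an accumulation point of
the continuation values of a stable sequence. Cores for exogenous sequences of
games were studied earlier by \citet{KPP} and \citet{Pre}. The
$\varepsilon$-core goes back to \citet{SS}.

The exact representation of a convex combination as a discounted average, on which
the original construction rests, can be found in \citet{Sor} and \citet{FM}. We do
not use it. We borrow instead the view of the stage weights as a partition of
$[0,1]$, which is standard in the asymptotic theory of zero-sum repeated games
\citep[see, e.g.,][]{SVV, CLS}. The only result we quote is a consequence of
Carath\'eodory's theorem: the convex hull of a compact subset of a Euclidean space
is compact \citep[Theorem~17.2]{Roc}.

Section~\ref{sec model} recalls the model and Section~\ref{sec cores} the two
solutions. The theorems are proved in Section~\ref{sec nonempty}, and
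Section~\ref{sec final} contains some remarks.

\section{Dynamic cooperative games}\label{sec model}

\subsection{Dynamic of the game}

Fix a finite set $N$ of players and a real number $B$. A \emph{game} on
$S\subseteq N$ is a function $v\colon 2^S\to\mathbb{R}_+$ with $v(\varnothing)=0$.
For $x\in\mathbb{R}^S$ write $x(T)=\sum_{i\in T}x(i)$. We call $x$ an
\emph{allocation} of $v$ if $x(S)=v(S)$ and $x(i)\ge B$ for all $i\in S$. Every
stage game is assumed to have an allocation, as is automatic when $B\le0$. The
\emph{$\varepsilon$-core} of $v$ consists of the allocations with
$x(T)\ge v(T)-\varepsilon$ for all $T\subseteq S$, and the \emph{core} is the
$0$-core. The set
\[
\Delta(d)=\{x\in\mathbb{R}^N : x(N)=d,\ x(i)\ge B \text{ for all } i\in N\}
\]
is compact and convex.

Play starts with a given game $v_1$ on $N$. In period $t$ an allocation $x_t$ of
$v_t$ is chosen, and the next game is $v_{t+1}=V(N;x_t)$. A sequence $(x_t)$
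generated in this way is \emph{feasible}. A coalition $T$ that leaves after period
$h$ plays next the game $V(T;x_h|_T)$ on $T$. Each of its later games is obtained
by applying $V(T;\cdot)$ to its own previous allocation. We abbreviate $V(N;x)$ to
$V(x)$.

\subsection{Discounting future payoffs}

The common discount factor is $\delta\in(0,1)$, and $(V,\delta)$ denotes the
discounted game. The continuation value of $(x_t)$ in period $h\ge1$
is\footnote{The defining display in \citet{LS} has the exponent $t-1$. Their verbal
definition and their proofs discount to period $h$, as we do.}
\begin{equation}\label{eq cont}
x_*^h=(1-\delta)\sum_{t=h}^\infty\delta^{t-h}x_t=(1-\delta)x_h+\delta x_*^{h+1}.
\end{equation}

\section{The fair and stable core solutions}\label{sec cores}

\begin{definition}[Fair core]
A feasible sequence $(x_t)$ belongs to the \emph{$\varepsilon$-fair core} of
$(V,\delta)$ if
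\[
(1-\delta)\sum_{t=1}^\infty\delta^{t-1}\bigl(v_t(S)-x_t(S)\bigr)\le\varepsilon
\qquad\text{for all } S\subseteq N.
\]
\end{definition}

Let $v_*^h(T)$ be the largest value, discounted to period $h$, that $T$ can obtain
by accepting $x_h$ and then leaving.

\begin{definition}[Stable core]
A feasible sequence $(x_t)$ belongs to the \emph{$\varepsilon$-stable core} of
$(V,\delta)$ if
\[
x_*^h(T)\ge v_*^h(T)-\varepsilon\qquad\text{for all } T\subseteq N\text{ and } h\ge1.
\]
The \emph{stable core} is the $0$-stable core.
\end{definition}

\section{Non-emptiness of the core}\label{sec nonempty}

\subsection{Non-emptiness of the fair core}

In this subsection the grand coalition is worth $d$ in every stage game. The
feasible sequences are therefore all the sequences in $\Delta(d)$.

\begin{definition}
For $x\in\Delta(d)$, the \emph{convexification} $\conv V(x)$ is the set of games
$\sum_{j=1}^k\alpha_jV(y_j)$, where $y_j\in\Delta(d)$, $\alpha_j\ge0$,
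$\sum_j\alpha_j=1$ and $\sum_j\alpha_jy_j=x$.
\end{definition}

\begin{theorem}[{\citealp[Theorem~5.2]{LS}}]\label{th fair}
Let $V$ be continuous on $\Delta(d)$. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item For every $\varepsilon>0$, the $\varepsilon$-fair core of $(V,\delta)$ is
non-empty for all $\delta$ sufficiently close to $1$.
\item Some $x\in\Delta(d)$ lies in the core of some $v\in\conv V(x)$.
\end{enumerate}
\end{theorem}

The construction rests on one observation. The intervals
$I_t=(\delta^t,\delta^{t-1}]$, $t\ge1$, partition $(0,1]$, and the length of $I_t$
is the weight $(1-\delta)\delta^{t-1}$ of period $t$. Present values are thus
Riemann sums of mesh $1-\delta$.

\begin{proof}
(i)$\Rightarrow$(ii). Let $K$ be the convex hull of the compact graph
$\{(y,V(y)):y\in\Delta(d)\}$. Then $K$ is compact, and $(x,v)\in K$ means exactly
that $v\in\conv V(x)$. Given a sequence in the $\varepsilon$-fair core, put
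\[
(x,v)=(1-\delta)\sum_{t=1}^\infty\delta^{t-1}\bigl(x_t,V(x_t)\bigr).
\]
This point lies in $K$, because $K$ is closed and convex. The present value of the
stage games is $(1-\delta)v_1+\delta v$, and $v_1\ge0$, so
\[
x(S)\ge\delta v(S)-\varepsilon\qquad\text{for all } S\subseteq N.
\]
By (i) there are such points along a sequence with $\varepsilon\to0$ and
$\delta\to1$. Any accumulation point $(x,v)\in K$ has $x(S)\ge v(S)$ for all $S$,
and $x(N)=d=v(N)$.

\medskip
(ii)$\Rightarrow$(i). Write $(x,v)=\sum_{j=1}^k\alpha_j(y_j,V(y_j))$ and
$a_j=\alpha_1+\dots+\alpha_j$, with $a_0=0$. Let $y(s)=y_j$ for
$a_{j-1}\le s<a_j$, and choose the allocations
\[
x_t=y(\delta^t),\qquad t\ge1.
\]
Fix $S$. The step function $g(s)=V(y(s))(S)-y(s)(S)$ has integral
$v(S)-x(S)\le0$ over $[0,1)$.

If $I_t$ contains none of $a_1,\dots,a_k$, then $t\ge2$ (as $a_k=1$) and $y$ is
constant on $[\delta^t,\delta^{t-1}]$. Hence $x_{t-1}=x_t$, and
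$g=v_t(S)-x_t(S)$ throughout $I_t$. At most $k$ intervals remain, each of length
at most $1-\delta$. Let $M$ bound $|u(T)-y_j(T)|$ over all $j$, all coalitions $T$
and all $u\in\{v_1,V(y_1),\dots,V(y_k)\}$. Then
\[
\sum_{t=1}^\infty|I_t|\bigl(v_t(S)-x_t(S)\bigr)
\le\int_0^1g(s)\,ds+2Mk(1-\delta)\le2Mk(1-\delta).
\]
The right-hand side is at most $\varepsilon$ for all $\delta$ close to $1$.
\end{proof}

\begin{remark}
The sequence just constructed changes its allocation at most $k-1$ times, however
patient the players are. The boundedness hypothesis of the original statement is
automatic on $\Delta(d)$.
\end{remark}

\subsection{Non-emptiness of the stable core}

We now adopt the hypotheses of \citet[Section~5.2]{LS}. For each coalition $T$
there is a continuous nondecreasing function $U_T$ such that
\[
V(S;x)(T)=U_T(x(T))\qquad\text{whenever } T\subseteq S,
\]
and $v_1(N)=U_N(1)=1$. The feasible sequences are then all the sequences in
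$\Delta(1)$. The iterates $U_T^m(c)$ are monotone in $m$, and their limit $f_T(c)$
is assumed to be finite. For $x\in\Delta(1)$ define the game $u_x$ by
$u_x(T)=f_T(x(T))$. We regard $U_T$ as defined on all of $\mathbb{R}$, extending it
by a constant to the left of its domain.

A coalition $T$ that leaves after receiving $c$ earns $U_T(c),U_T^2(c),\dots$,
however it divides these amounts. Their present value is
\[
w_T(c)=(1-\delta)\sum_{m=1}^\infty\delta^{m-1}U_T^m(c).
\]
So $v_*^h(T)=(1-\delta)x_h(T)+\delta w_T(x_h(T))$, and by \eqref{eq cont}
membership in the $\varepsilon$-stable core reads
\begin{equation}\label{eq stable}
x_*^{h+1}(T)\ge w_T(x_h(T))-\varepsilon/\delta
\qquad\text{for all } T\subseteq N\text{ and } h\ge1.
\end{equation}

\begin{theorem}\label{th stable}
Under these hypotheses the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item For every $\varepsilon>0$, the $\varepsilon$-stable core of $(V,\delta)$ is
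non-empty for all $\delta$ sufficiently close to $1$.
\item For every $\varepsilon>0$, some $x\in\Delta(1)$ lies in the
$\varepsilon$-core of $u_x$.
\item Some $x\in\Delta(1)$ lies in the core of $V(x)$.
\end{enumerate}
If $x$ is as in {\rm (iii)}, then $x$ lies in the core of $u_x$, and
$x,x,\dots$ lies in the stable core for every $\delta$. If {\rm (iii)} fails, the
stable core is empty for every $\delta$.
\end{theorem}

The equivalence of (i) and (ii) is Theorem~5.6 of \citet{LS}, in the reading
explained in Remark~\ref{rem wording}. Condition (iii) is what shortens the proof:
unlike $f_T$, the function $U_T$ is continuous, so compactness applies to it.

\begin{proof}
Let $x$ satisfy (iii), and put $c=x(T)$. Since $U_T(c)\le c$, monotonicity gives
$U_T^m(c)\le c$ for all $m$. Hence $f_T(c)\le c$ and $w_T(c)\le c$. So $x$ lies in
the core of $u_x$, and the constant sequence satisfies \eqref{eq stable} with
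$\varepsilon=0$. This gives (i) and (ii).

Suppose now that (iii) fails. The continuous function
$x\mapsto\max_T[U_T(x(T))-x(T)]$ is then positive on the compact set $\Delta(1)$.
So there is $\eta>0$ such that
\begin{equation}\label{eq gap}
\text{every } x\in\Delta(1)\text{ has a coalition } T\text{ with }
U_T(x(T))>x(T)+\eta.
\end{equation}
By monotonicity and induction on $m$,
\begin{equation}\label{eq up}
\text{if } U_T(a)\ge a\text{ and } c\ge a,\text{ then } U_T^m(c)\ge U_T(a)
\text{ for all } m\ge1.
\end{equation}
Taking $a=c=x(T)$, with $T$ as in \eqref{eq gap}, gives $u_x(T)>x(T)+\eta$. Thus
(ii) fails.

It remains to show that the $\delta\eta$-stable core is empty for every $\delta$.
This refutes (i), with $\varepsilon=\eta/2$ and $\delta\ge1/2$, and proves the last
assertion. Suppose that $(x_t)$ belongs to it. Let $z\in\Delta(1)$ be an
accumulation point of $(x_*^h)_h$, and let $T$ be a coalition given by
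\eqref{eq gap} for $z$. By continuity there is $a$ with
\[
a<z(T)<b,\qquad\text{where } b=U_T(a)-\eta.
\]
By \eqref{eq stable} and \eqref{eq up},
\begin{equation}\label{eq trap}
x_h(T)\ge a\quad\Longrightarrow\quad x_*^{h+1}(T)\ge b.
\end{equation}
Some period has $x_h(T)\ge a$, since $z(T)>a$ is a limit of averages of the shares
of $T$. So the continuation value of $T$ is at least $b$ at some date. It then
stays at least $b$. Indeed, let $x_*^t(T)\ge b$. If $x_t(T)\ge a$, apply
\eqref{eq trap}. Otherwise $x_t(T)<b$, and \eqref{eq cont} forces
$x_*^{t+1}(T)>b$. It follows that $z(T)\ge b$, a contradiction.
\end{proof}

\begin{remark}\label{rem wording}
As printed, the second condition of Theorem~5.6 in \citet{LS} is
\begin{enumerate}
\item[(ii$'$)] for every $\varepsilon>0$ there is $x\in\Delta(1)$ such that the
$\varepsilon$-core of $u_x$ is non-empty.
\end{enumerate}
Their proof derives from (i) that a certain $x$ is itself in the
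$5\varepsilon$-core of $u_x$, and their Remark~5.8 also takes each allocation to be
in the $\varepsilon$-core of its own game. This is our condition (ii). As (ii)
implies (ii$'$), Theorem~\ref{th stable} contains the printed implication
(i)$\Rightarrow$(ii$'$). The printed converse, whose proof they omit, is false.
\end{remark}

\begin{example}\label{ex}
Let $N=\{1,2,3\}$, $B=0$ and $v_1(N)=1$. For $c\ge0$ put
\[
U_N(c)=c,\qquad U_{\{1,2\}}(c)=\sqrt c,\qquad
U_{\{1\}}(c)=U_{\{3\}}(c)=\frac c2+\frac16,
\]
and $U_T(c)=c/2$ for the other non-empty coalitions. These functions are continuous
and strictly increasing, and their iterates have finite limits.

For $x=(0,0,1)$ the game $u_x$ assigns $1$ to $N$, $1/3$ to each of $\{1\}$ and
$\{3\}$, and $0$ to all other coalitions. Its core contains $(1/3,1/3,1/3)$, so
(ii$'$) holds. An allocation $x$ as in (iii), however, needs $x(1)\ge1/3$ and
$x(3)\ge1/3$. Then $c=x(\{1,2\})$ lies in $[1/3,2/3]$, where $\sqrt c>c$. So (iii)
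fails, and by Theorem~\ref{th stable} so does (i).

In this example $U_{\{1,2\}}^m(c)=c^{2^{-m}}$ tends to $1$ on $(0,1]$, but not
uniformly. The uniform convergence asserted in Lemma~5.5 of \citet{LS} can
therefore fail. The proof above does not need it.
\end{example}

\section{Final remarks}\label{sec final}

\subsubsection*{Fairness and stability}
Condition (iii) of Theorem~\ref{th stable} is condition (ii) of
Theorem~\ref{th fair} restricted to mixtures with $k=1$. Under the hypotheses of
Theorem~\ref{th stable}, varying the allocation over time is thus never needed for
stability. The theorem also shows that the passage from $\varepsilon$-cores to the
exact core of $u_x$, which Remark~5.8 of \citet{LS} regards as obstructed by
discontinuity, is valid for condition (ii).

\subsubsection*{The initial game}
In Theorem~\ref{th fair} we took $v_1(N)=d$, as the original proof does. This is
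inessential, provided that $V(x)(N)=d$ also for the allocations $x$ of $v_1$. The
first period contributes $O(1-\delta)$ to the present values, uniformly in $x_1$,
so one may apply the proof to the periods $t\ge2$. The proof of
(i)$\Rightarrow$(ii) uses nothing about the initial game except that it is
nonnegative. For (ii)$\Rightarrow$(i), fix any $x_1$ and treat $V(x_1)$ as the
initial game.

\subsubsection*{Other solutions}
\citet{LS} also state, without proof, a variant of Theorem~\ref{th fair} for the
efficient fair core, and they give a one-deviation principle for the credible core.
These two results are neither used nor treated here.

\end{document}
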